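\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{Integrable and chaotic geodesic flows in the isoparametric families of OT-FKM type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every inhomogeneous isoparametric hypersurface of a round sphere comes from a symmetric Clifford system $\{P_0,\ldots,P_m\}$. We study the geodesic flows of these hypersurfaces and of their focal submanifolds, with the induced metrics. On both focal submanifolds the flow is completely integrable for every Clifford system, and all geodesics are quasi-periodic. Consequently every isoparametric hypersurface of a sphere, and each of its focal submanifolds, carries a real analytic metric with integrable geodesic flow. The induced metric of a hypersurface behaves differently. Its flow is integrable when $m=1$, but for $m\geq2$ it has positive topological entropy in an explicit range of parameters. This range contains all but finitely many of the inhomogeneous minimal isoparametric hypersurfaces.
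\end{abstract}

\section{Introduction}

The search for closed manifolds with integrable geodesic flows goes back to Jacobi's work on the ellipsoid. In high dimensions, most known examples are built from transitive actions of Lie groups. A. Thimm introduced a method for homogeneous spaces \cite{Th}. G. Paternain and R. Spatzier \cite{PS} and Ya. Bazaikin \cite{Ba} treated certain biquotients. A. Bolsinov and B. Jovanovi\'c then proved integrability for the normal metric of every compact homogeneous space and biquotient \cite{BJ1} \cite{BJ2}. To decide which closed manifolds admit such flows, and which of their natural metrics have this property, remains a basic problem \cite{BJ3}.

Isoparametric hypersurfaces of spheres are a natural test for this problem. They have constant principal curvatures, but they need not be homogeneous. Their classification (see \cite{CR} \cite{CCJ} \cite{Mi} \cite{Ch} and the references there) shows that the inhomogeneous ones all belong to the families of Ozeki--Takeuchi \cite{OT} and Ferus--Karcher--M\"unzner \cite{FKM}. In such a family the isometry groups can have arbitrarily large cohomogeneity.

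The first case of the construction gives a real Stiefel manifold as a focal submanifold. Its geodesics are known explicitly \cite{EAS} and its geodesic flow is integrable \cite{FJ}. For general Clifford systems, Z. Tang and W. Yan showed that the Ricci tensor of each focal submanifold is cyclic parallel \cite{TY}, so it is a quadratic first integral. As far as I know, the integrability question has not been answered for any of the inhomogeneous families.

This paper answers it for all their focal submanifolds, and shows that the hypersurfaces are often chaotic. Let $\{P_0,\ldots,P_m\}$ be a symmetric Clifford system on $\mathbb{R}^{2l}$, with $m\geq1$ and $l\geq m+2$. For $0\leq r\leq1$, set
$$M_r=\Big\{x\in\mathbb{R}^{2l}\ :\ |x|=1,\ \sum_{i=0}^m\langle P_ix,x\rangle^2=r^2\Big\},$$
with the induced metric. The sets $M_r$ with $0<r<1$ are the isoparametric hypersurfaces of the family. Its focal submanifolds are $M_+=M_0$ and $M_-=M_1$.

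\begin{theorem}\label{main}
\begin{description}
\item{\rm (1)} The geodesic flows of $M_+$ and $M_-$ are completely integrable and have zero topological entropy. All their geodesics are quasi-periodic.
\item{\rm (2)} If $m=1$, the geodesic flow of every $M_r$ is completely integrable.
\item{\rm (3)} Assume $m\geq2$, $l\geq4m-3$ and $0<r<\frac12$, and assume that $r^2\neq\frac{j^2-4}{4j^2-4}$ for all integers $j\geq3$. Then the geodesic flow of $M_r$ has positive topological entropy.
\end{description}
\end{theorem}

Integrability is meant in the noncommutative sense, with real analytic integrals polynomial in the velocity. It implies Liouville integrability with smooth integrals (see Section 2.1). The three statements are proved as Theorem \ref{thm-focal}, Theorem \ref{thm-m1} and Theorem \ref{thm-chaos}.

For Theorem \ref{thm-focal}, we attach to each geodesic a Killing vector field which is tangent to the whole family. In the frame moving with this field, the geodesic equation becomes linear with constant coefficients. This extends the formula of \cite{EAS} for Stiefel manifolds. As a corollary, the underlying manifold of every isoparametric hypersurface or focal submanifold in a sphere admits an analytic metric with integrable geodesic flow.

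For Theorem \ref{thm-chaos}, we project the geodesic flow to a third order equation for curves on $S^2$. The momentum of the same Killing fields appears there as a parameter, and a horseshoe is created when it is small and nonzero. The result applies to the minimal hypersurface of the family whenever $m\geq2$ and $l>1+\frac{32}5m$. It does not decide the remaining values of $r$ and $l$, which are left open.

Section 2 fixes the terminology. Section 3 collects the algebraic facts about Clifford systems that we need. The focal submanifolds are treated in Section 4. Section 5 reduces the geodesic equation of the hypersurfaces, and Section 6 construct the horseshoe.

\section{Preliminaries}

\subsection{Integrable geodesic flow and topological entropy}

For a closed submanifold $M$ of $\mathbb{R}^N$, we view $TM$ as a set of pairs $z=(x,v)$ in $\mathbb{R}^N\oplus\mathbb{R}^N$. The symplectic form
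$$\varpi((a,b),(a',b'))=\langle a,b'\rangle-\langle a',b\rangle$$
restricts to the usual one on $TM$. A function $F$ on $\mathbb{R}^N\oplus\mathbb{R}^N$ has the Hamiltonian field $X_F=(\partial_vF,-\partial_xF)$, so that $\varpi(X_F,\cdot)=dF$. The geodesics of $M$ are the curves whose acceleration is normal to $M$. Their flow is the Hamiltonian flow of $\frac12|v|^2$ on $TM$.

\begin{definition}
The geodesic flow of an analytic Riemannian manifold $M$ is called completely integrable if it has finitely many analytic first integrals, polynomial in the velocity, whose common level sets are isotropic submanifolds on an open dense subset of $TM$.
\end{definition}

In this case the Poisson algebra of all such integrals is complete, i.e., its Hamiltonian fields span a coisotropic subspace at a generic point. This is the noncommutative integrability of Mishchenko and Fomenko \cite{MF}. For closed $M$ it implies the existence of $\dim M$ commuting $C^\infty$ integrals which are independent on an open dense set \cite{BJ2}.

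Any finite set of smooth functions has locally constant rank on an open dense set. There the common kernel of the differentials is the tangent space of the level set. We will always work at such points.

We use three standard facts about topological entropy \cite{KH} \cite{Ab}. It does not increase when we pass to a closed invariant subset or to a factor. It is the supremum of the entropies of the ergodic measures. Finally, a flow has positive entropy if it has a compact cross section, with continuous return time, whose return map has positive entropy.

\subsection{Clifford system and isoparametric family}

The following facts can be found in \cite{FKM} and \cite{CR}. A symmetric Clifford system consists of symmetric matrices satisfying $P_iP_j+P_jP_i=2\delta_{ij}I$. For $a\in\mathbb{R}^{m+1}$ we write $P(a)=\sum a_iP_i$, so $P(a)^2=|a|^2I$. We use a dot for the inner product of $\mathbb{R}^{m+1}$. For $z=(x,v)$, define $q,w,u\in\mathbb{R}^{m+1}$ and $\Omega\in so(m+1)$ by
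$$q_i=\langle P_ix,x\rangle,\quad w_i=\langle P_ix,v\rangle,\quad u_i=\langle P_iv,v\rangle,\quad \Omega_{ij}=\tfrac12\langle[P_i,P_j]x,v\rangle.$$
When $|x|=1$ and $\langle x,v\rangle=0$, we have
\begin{equation}\label{basic}
\langle P_ix,P(a)x\rangle=a_i,\qquad \langle P_iP(a)x,v\rangle=(\Omega a)_i.
\end{equation}

For $0<r<1$, the normal space of $M_r$ in $\mathbb{R}^{2l}$ is spanned by the independent vectors $x$ and $P(q)x$. The normal space of $M_+$ has the orthonormal basis $x,P_0x,\ldots,P_mx$. A unit vector $x$ belongs to $M_-$ iff it lies in the $(+1)$-eigenspace $E_a$ of $P(a)$ for a unit vector $a$, and then $a=q$. Each $E_a$ has dimension $l$.

The multiplicities of the family are $m$ and $l-m-1$, and the minimal hypersurface is the one with $r^2=m/(l-1)$. The families with $m\leq2$ are homogeneous. The number $l$ is a multiple of an integer $\delta(m)$ which grows exponentially with $m$, and each pair $(m,l)$ gives finitely many congruence classes.

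\section{Killing vector fields and quadratic functions of a Clifford system}

In this section we describe two sources of first integrals.

The first is the spin action (see \cite{FKM}, and \cite[Section 6]{Xu} for the full algebra of Killing fields tangent to the family). For $B\in so(m+1)$, put $\sigma(B)=\frac14\sum B_{ij}P_iP_j$. This matrix is skew symmetric and satisfies $[\sigma(B),P(a)]=P(Ba)$. Hence
\begin{equation}\label{spin}
e^{\sigma(B)}P(a)e^{-\sigma(B)}=P(e^Ba).
\end{equation}
The matrices $e^{\sigma(B)}$ generate a compact group $K$ which preserves every $M_r$. The element $e^{\sigma(B)}$ rotates $q$, $w$ and $u$ by $e^B$, and conjugates $\Omega$ by $e^B$. The vector field
$$B^*=(\sigma(B)x,\sigma(B)v)$$
is the Hamiltonian field of $\frac14\sum B_{ij}\Omega_{ij}$. So {\it $\Omega$ is constant along the geodesics of each $M_r$, $0\leq r\leq1$}.

\begin{lemma}\label{centralizer}
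Fix $\Omega\in so(m+1)$. Let $a(s)$ be a smooth curve in $\mathbb{R}^{m+1}$ along which $|\Omega^ja|^2$ is constant for $0\leq j\leq m$. Then $a'(0)=Ba(0)$ for some $B\in so(m+1)$ commuting with $\Omega$.
\end{lemma}

\begin{proof}
By the Vandermonde determinant, these numbers determine the length of the component of $a$ in each eigenspace of $\Omega^2$. The centralizer of $\Omega$ in $O(m+1)$ is the product of the orthogonal group of $\ker\Omega$ and the unitary groups of the other eigenspaces. So the curve stays in one orbit of this compact group.
\end{proof}

The second source is the linear span $\mathfrak{g}$ of the quadratic functions
$$|x|^2,\quad\langle x,v\rangle,\quad|v|^2,\quad q_i,\quad w_i,\quad u_i,\quad\Omega_{ij}.$$
We write $\mathfrak{g}z=\{X_F(z):F\in\mathfrak{g}\}$. The $\varpi$-orthogonal complement of $\mathfrak{g}z$ is the common kernel of the differentials $dF$, $F\in\mathfrak{g}$. The space $\mathfrak{g}$ is the conformal algebra of the Jordan algebra spanned by $I,P_0,\ldots,P_m$ (compare \cite{FK}). Our use of it is in the spirit of the collective Hamiltonians of \cite{Th} and \cite{BJ2}.

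\begin{lemma}\label{invariants}
There are real polynomials $F_1,\ldots,F_k$ on $\mathbb{R}^{2l}\oplus\mathbb{R}^{2l}$ and an open dense set $\mathcal{U}$ with the following properties. The polynomials and the set are invariant under the flows of all $X_F$, $F\in\mathfrak{g}$, and $\bigcap_j\ker dF_j=\mathfrak{g}z$ at each $z\in\mathcal{U}$.
\end{lemma}

\begin{proof}
Let $\mathcal{J}$ be the span of $I$ and the $P_i$, and let $\mathcal{A}$ be the span of $\mathcal{J}$ and the $P_iP_j$. The Hamiltonian fields of $\mathfrak{g}$ are the linear maps
$$(x,v)\mapsto(Ax+Dv,\,-Cx-A^Tv),\qquad A\in\mathcal{A},\quad C,D\in\mathcal{J}.$$
The Clifford relations give $[\mathcal{A},\mathcal{A}]\subset\mathcal{A}$, $DC\in\mathcal{A}$ and $AD+DA^T\in\mathcal{J}$. So these maps form a Lie algebra. Brackets with $A=I$ give all $C$ and $D$, and the products $DC$ span $\mathcal{A}$. So this Lie algebra equals its derived algebra.

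Its complexification is therefore the Lie algebra of a connected algebraic group \cite[Corollary 7.9]{Bo}, and this group has no nontrivial character. For a linear action of such a group, each rational invariant is a quotient of polynomial invariants. By Rosenlicht's theorem, the field of rational invariants has transcendence degree equal to the codimension $k$ of a generic orbit (see \cite[Sections 2.3 and 3.2]{PV}).

Real and imaginary parts of invariants are invariants. So we can choose $k$ algebraically independent real invariant polynomials $F_j$. Let $\mathcal{U}$ be the set where their differentials are independent and $\mathfrak{g}z$ has codimension $k$.
\end{proof}

\begin{lemma}\label{transverse}
Let $0\leq r<1$ and $z\in TM_r$. Then $\mathfrak{g}z$ contains both the geodesic vector field at $z$ and the $\varpi$-orthogonal complement of $T_z(TM_r)$. The $F_j$ are first integrals on $TM_r$, and $\mathcal{U}\cap TM_r$ is dense in $TM_r$.
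\end{lemma}

\begin{proof}
Every normal vector of $M_r$ has the form $Cx$ with $C\in\mathcal{J}$. So the geodesic vector field has the form $(v,-Cx)\in\mathfrak{g}z$, and it annihilates the $F_j$.

The manifold $TM_r$ is a regular level set of the functions $|x|^2$, $\langle x,v\rangle$, $q$, $w$ when $r=0$, and of $|x|^2$, $\langle x,v\rangle$, $|q|^2$, $q\cdot w$ when $r>0$. Their Hamiltonian vectors span the complement of $T_z(TM_r)$ and lie in $\mathfrak{g}z$.

As $TM_r$ is symplectic, $T_z(TM_r)+\mathfrak{g}z$ is the whole space. So the flows of $\mathfrak{g}$ spread any nonempty open subset of $TM_r$ over an open subset of $\mathbb{R}^{2l}\oplus\mathbb{R}^{2l}$. The latter meets the invariant set $\mathcal{U}$, and hence so does the former.
\end{proof}

\section{Geodesic flows of the focal submanifolds}

We begin with the geodesics of $M_+$. On $TM_+$ we have $q=w=0$. Differentiating $\langle x,v\rangle=0$ and $w=0$, and then using (\ref{basic}), we get
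\begin{equation}\label{plus}
\ddot x=-|v|^2x-P(u)x,\qquad \dot u=-2\Omega u.
\end{equation}
So $u(t)=e^{-2t\Omega}u(0)$. Consider the Killing field $W=-2\sigma(\Omega)$. By (\ref{spin}), $P(u(t))=e^{tW}P(u(0))e^{-tW}$. Thus $y=e^{-tW}x$ and $p=e^{-tW}v$ satisfy
\begin{equation}\label{plus-linear}
\dot y=-Wy+p,\qquad \dot p=-Wp-\big(|v|^2+P(u(0))\big)y,
\end{equation}
which is a linear system with constant coefficients.

\begin{lemma}\label{lemma-plus}
The geodesic flow of $M_+$ is completely integrable.
\end{lemma}

\begin{proof}
By (\ref{plus}) and Lemma \ref{transverse}, the functions
$$|v|^2,\qquad \Omega,\qquad |\Omega^ju|^2\ \ (0\leq j\leq m),\qquad F_1,\ldots,F_k$$
are first integrals. Let $T$ be the tangent space of their level set at a point $z\in\mathcal{U}$ where they have locally constant rank. Then $T\subset\mathfrak{g}z$.

Take $\zeta\in T$. By Lemma \ref{centralizer}, $du(\zeta)=Bu$ for some $B$ commuting with $\Omega$. The vector $\zeta-B^*$ is annihilated by the differentials of $|x|^2$, $\langle x,v\rangle$, $|v|^2$, $q$, $w$, $u$ and $\Omega$. So it is $\varpi$-orthogonal to $\mathfrak{g}z$, and in particular to $T$. The vector $B^*$ is also orthogonal to $T$, because $\Omega$ is constant on the level set. Hence $T$ is isotropic.
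\end{proof}

Next we consider $M_-$. Along any curve in $M_-$ we have $\dot q=2w$ and $q\cdot w=0$. If $s(t)\in E_{q(t)}$, then differentiating $P(q)s=s$ shows that the component of $\dot s$ orthogonal to $E_q$ is $P(w)s$. This component can be written as
$$P(w)s=P(w)P(q)s=\sigma(R)s,\qquad R=2(wq^T-qw^T).$$
In particular $v=v_0+P(w)x$, where $v_0\in E_q$ and $v_0\perp x$. Since $P(q)x=x$, (\ref{basic}) gives $w=\Omega q$.

Now let the curve be a geodesic. Then $q(t)=e^{2t\Omega}q(0)$, and $R(t)=e^{2t\Omega}R(0)e^{-2t\Omega}$. The unit sphere of $E_q$ lies in $M_-$, so the $E_q$-component of $\ddot x$ is $-|v|^2x$. The $E_q$-components of $P(\dot w)x$ and $P(w)v$ are $(\dot w\cdot q)x=-2|w|^2x$ and $|w|^2x$. Therefore $\dot v_0=\ddot x-P(\dot w)x-P(w)v$ has the $E_q$-component $-(|v|^2-|w|^2)x=-|v_0|^2x$. We obtain
\begin{equation}\label{minus}
\dot q=Rq,\qquad \dot x=\sigma(R)x+v_0,\qquad \dot v_0=\sigma(R)v_0-|v_0|^2x.
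\end{equation}
The length $|v_0|$ is constant. Taking the Killing field $W=2\sigma(\Omega)$ this time, we see that $(e^{-tW}x,e^{-tW}v_0)$ again solves a linear system with constant coefficients.

\begin{lemma}\label{lemma-minus}
The geodesic flow of $M_-$ is completely integrable.
\end{lemma}

\begin{proof}
Put $n=x\wedge v_0$. By (\ref{minus}), the pair $(q,n)$ moves inside one $K$-orbit of $\mathbb{R}^{m+1}\oplus\Lambda^2\mathbb{R}^{2l}$. As first integrals we take $|v|^2$, $\Omega$, the functions $|\Omega^jq|^2$ for $0\leq j\leq m$, and finitely many $K$-invariant polynomials in $(q,n)$ which separate the orbits. Let $T$ be the tangent space of their level set at a point where $v_0\neq0$ and the rank is locally constant.

If $B$ commutes with $\Omega$, then $B^*$ belongs to $T$ and is $\varpi$-orthogonal to $T$. By Lemma \ref{centralizer}, $T$ is spanned by these vectors and the subspace $T_0=T\cap\ker dq$. It remains to show that $T_0$ is isotropic.

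Let $\zeta=(\delta x,\delta v)\in T_0$, and write $\delta v_0=dv_0(\zeta)$. Since $w=\Omega q$, we have $dw(\zeta)=0$. So $\delta x$ and $\delta v_0$ lie in $E_q$, and $\delta v=\delta v_0+P(w)\delta x$ with $P(w)\delta x\perp E_q$. Thus the pairing of two vectors of $T_0$ is the pairing of the corresponding vectors $(\delta x,\delta v_0)$ in $E_q\oplus E_q$.

The variation of $(q,n)$ is tangent to the $K$-orbit, so it is induced by some $B$ with $Bq=0$. The bivector $n$ determines $(x,v_0)$ up to rotation in its own plane. Hence for some number $\tau$,
$$(\delta x,\delta v_0)=(\sigma(B)x,\sigma(B)v_0)+\tau(v_0,-|v_0|^2x).$$
This is the Hamiltonian vector in $E_q\oplus E_q$ of the function
$$\langle\sigma(B)x,v_0\rangle+\tfrac\tau2\big(|x|^2|v_0|^2-\langle x,v_0\rangle^2\big).$$
For fixed $q$, the first term equals $\langle\sigma(B)x,v\rangle$, which is a component of $\Omega$. The second is a multiple of $|n|^2$. Both have zero derivative in every direction of $T_0$. So $\zeta$ is orthogonal to $T_0$.
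\end{proof}

Finally we discuss the entropy. In both cases, the solution of the linear system in the moving frame is bounded on $\mathbb{R}$. So it is a finite sum of terms $e^{\sqrt{-1}\lambda t}$ with real frequencies $\lambda$ and constant vector coefficients. The same is then true of the geodesic. The closure of each orbit is therefore a factor of a linear flow on a torus, and has zero entropy. Each ergodic measure is carried by an orbit closure, so the whole flow has zero entropy.

We have now proved the following theorem.

\begin{theorem}\label{thm-focal}
For every symmetric Clifford system with $m\geq1$ and $l\geq m+2$, the geodesic flows of $M_+$ and $M_-$ are completely integrable. Every geodesic is a quasi-periodic curve, and the topological entropy is zero.
\end{theorem}

\begin{corollary}
Every closed isoparametric hypersurface of a round sphere, and each of its focal submanifolds, admits a real analytic Riemannian metric with completely integrable geodesic flow.
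\end{corollary}

\begin{proof}
By the classification, the family is homogeneous or of OT-FKM type. In the first case we use the normal homogeneous metrics \cite{BJ1} \cite{BJ2}. In the second case, Theorem \ref{thm-focal} covers the focal submanifolds. The normal bundle of $M_+$ in the sphere is trivialized by the vectors $P_ix$, so the tube $M_r$ is diffeomorphic to $S^m\times M_+$. On it we take the product metric.
\end{proof}

\section{Geodesic equation of the isoparametric hypersurfaces}

From now on $0<r<1$. A geodesic of $M_r$ satisfies $\ddot x=-\alpha x-\beta P(q)x$ for some functions $\alpha(t)$ and $\beta(t)$. We have $|q|=r$ and $q\cdot w=0$, and (\ref{basic}) gives
\begin{equation}\label{reduced}
\dot q=2w,\qquad \dot w=u-(\alpha+\beta)q,\qquad \dot u=-2\alpha w-2\beta\,\Omega q.
\end{equation}
It follows that
\begin{equation}\label{wu}
\frac d{dt}|w|^2=2w\cdot u=\frac d{dt}(q\cdot u).
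\end{equation}

\subsection{The case $m=1$}

Here we may take $P_0(y,y')=(y,-y')$ and $P_1(y,y')=(y',y)$ on $\mathbb{R}^l\oplus\mathbb{R}^l$. Then $\mathfrak{g}\cong sp(4,\mathbb{R})$, whose coadjoint orbits have dimension at most 8. So $\varpi$ has rank at most 8 on $\mathfrak{g}z$. By Lemma \ref{transverse}, $\mathfrak{g}z$ is the orthogonal sum of $Q=\mathfrak{g}z\cap T_z(TM_r)$ and a 4-dimensional symplectic subspace. Thus $\varpi$ has rank at most 4 on $Q$. Its radical on $Q$ is annihilated by $dF$ for all $F\in\mathfrak{g}$.

The geodesic vector field and the field $B^*$, for a nonzero $B\in so(2)$, lie in $Q$ and are $\varpi$-orthogonal. Where $w\cdot u\neq0$, they are independent modulo the radical. Indeed, the first changes $|w|^2$ by (\ref{wu}), while the second preserves $|w|^2$ and moves $q$.

The condition $w\cdot u\neq0$ holds at $x=(a_1e_1,a_2e_2)$, $v=(e_2+e_3,e_3)$, where $a_1^2=\frac{1+r}2$ and $a_2^2=\frac{1-r}2$. By analyticity it holds on an open dense subset of the connected manifold $TM_r$. At such a point of $\mathcal{U}$, the common kernel of $d|v|^2$, $d\Omega$ and the $dF_j$ is the orthogonal complement of these two vectors in $Q$. This complement is spanned by the two vectors and the radical, so it is isotropic. This proves the following theorem.

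\begin{theorem}\label{thm-m1}
When $m=1$, the geodesic flow of every hypersurface $M_r$ is completely integrable.
\end{theorem}

\subsection{The case $m\geq2$}

We first pass to a totally geodesic submanifold. Let $\mathbb{C}^{2\times3}$ carry the inner product $\mathrm{Re}\,\mathrm{tr}(xv^*)$ and the Clifford system given by left multiplication with the three Pauli matrices. Denote its hypersurfaces by $M'_r$.

\begin{lemma}\label{subspace}
If $m\geq2$ and $l\geq4m-3$, then $M_r$ contains a totally geodesic copy of $M'_r$.
\end{lemma}

\begin{proof}
Let $E$ be the $(+1)$-eigenspace of $P_0$. We choose unit vectors $y_1,y_2,y_3\in E$ one after another, such that for $a<b$ the vector $y_b$ is orthogonal to
$$y_a,\qquad P_1P_2y_a,\qquad P_1P_iy_a,\qquad P_2P_iy_a\qquad(3\leq i\leq m).$$
Each choice is subject to at most $4(m-1)<l$ linear conditions, so this is possible.

Put $V_a=\mathrm{span}\{y_a,P_1P_2y_a,P_1y_a,P_2y_a\}$. The spaces $V_a$ and $P_iV_a$, $i\geq3$, are invariant under $P_0$, $P_1$ and $P_2$. The vector $y_b$ is orthogonal to $V_a$ for $a<b$. It is orthogonal to $P_iV_a$ for $a\leq b$, where for $a=b$ we use that $P_1P_i$ and $P_2P_i$ are skew symmetric. Hence $V'=V_1\oplus V_2\oplus V_3$ is 12-dimensional, and $P_iV'\perp V'$ for $i\geq3$.

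The Clifford algebra on three generators is the algebra of complex $2\times2$ matrices. So $V'$, with $P_0,P_1,P_2$, is isometrically equivalent to $\mathbb{C}^{2\times3}$. On $V'$ we have $q_i=0$ for $i\geq3$, so $M_r\cap V'=M'_r$. The normal vectors $x$ and $P(q)x$ of $M'_r$ in $V'$ are also normal to $M_r$. So geodesics of $M'_r$ are geodesics of $M_r$.
\end{proof}

We now work on $M'_r$ with unit speed. Then $q,w,u\in\mathbb{R}^3$, and $\Omega a=\omega\times a$ for a constant vector $\omega$.

\begin{lemma}\label{realize}
Let $|c|<1$. Suppose that $(q,w,u,\omega)$ satisfies $|q|=r$ and $q\cdot w=0$, and that $w$, $u-\frac crq$ and $\omega$ are sufficiently small. Then $(q,w,u,\omega)$ comes from a unit tangent vector of $M'_r$.
\end{lemma}

\begin{proof}
The Hermitian $4\times4$ matrix
$$\left(\begin{array}{cc}xx^*&xv^*\\ vx^*&vv^*\end{array}\right)$$
corresponds, by a linear bijection, to the data $|x|^2$, $|v|^2$, $\langle x,v\rangle$, $q$, $w$, $u$, $\omega$ and $\tau=\mathrm{Im}\,\mathrm{tr}(xv^*)$. Every positive semidefinite matrix of rank at most 3 has this form.

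Prescribe $|x|=|v|=1$, $\langle x,v\rangle=0$ and the given $(q,w,u,\omega)$. For $\tau=0$, the corresponding matrix is close to one with the eigenvalues $\frac{1\pm r}2$ and $\frac{1\pm c}2$, so it is positive definite. For large $\tau$ it is not. At some intermediate $\tau$ it is positive semidefinite and singular, and this gives $(x,v)$. The vector $v$ is tangent to $M'_r$ because $\langle x,v\rangle=q\cdot w=0$.
\end{proof}

By (\ref{wu}), we have $q\cdot u-|w|^2=rc$ for a constant $c$. Differentiating $\langle x,v\rangle=0$ and $q\cdot w=0$ gives $\alpha+\beta r^2=1$ and $2|w|^2+q\cdot u=(\alpha+\beta)r^2$. Therefore
\begin{equation}\label{multipliers}
\alpha=\frac{1-rc-3|w|^2}{1-r^2},\qquad \beta=\frac{3|w|^2+rc-r^2}{r^2(1-r^2)}.
\end{equation}
For fixed $c$ and $\omega$, the equations (\ref{reduced}) and (\ref{multipliers}) form a closed system on the manifold defined by $|q|=r$, $q\cdot w=0$ and $q\cdot u-|w|^2=rc$. We call it the {\it reduced system}.

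\begin{lemma}\label{integrals}
Put $Y=\det(\omega,w,u-q)$ and $Z=(\omega\cdot q)(\omega\cdot u)-(\omega\cdot w)^2$. The reduced system has the first integrals
\begin{eqnarray*}
J_1&=&\det(q,w,u)-\omega\cdot(q+u),\\
J_2&=&|u|^2+\frac{2(1-rc)|w|^2-3|w|^4-4(Y-Z)}{1-r^2}.
\end{eqnarray*}
\end{lemma}

\begin{proof}
Both $\det(q,w,u)$ and $\omega\cdot(q+u)$ have the derivative $2\beta r^2\,\omega\cdot w$. This gives $J_1$. With $X=\det(\omega,q,u)$, the equations (\ref{reduced}) and (\ref{wu}) give
\begin{eqnarray*}
\tfrac d{dt}|u|^2&=&-2\alpha\tfrac d{dt}|w|^2-4\beta X,\\
\dot Y&=&-\beta(1-r^2)X+2\beta(\omega\cdot q)(\omega\cdot w),\\
\dot Z&=&2\beta(\omega\cdot q)(\omega\cdot w).
\end{eqnarray*}
Together with (\ref{multipliers}), these show that $\dot J_2=0$.
\end{proof}

It is convenient to regard a solution as a curve $e=q/r$ on the unit sphere $S^2$. Let $V=\dot e$ and $A=\nabla V$, where $\nabla$ is the covariant derivative along the curve. Then
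$$w=\tfrac r2V,\qquad u=\tfrac r2A+\big(c+\tfrac r4|V|^2\big)e.$$
The tangential part of the equation for $\dot u$ turns the reduced system into
\begin{equation}\label{third}
\nabla A=\kappa^2V-\gamma|V|^2V-4\beta\,\omega\times e,
\end{equation}
where
$$\kappa^2=-2\,\frac{r+c(1-2r^2)}{r(1-r^2)},\qquad \gamma=\frac{1-4r^2}{2(1-r^2)}.$$
Put $L=\det(e,V,A)$ and $H=|A|^2-\kappa^2|V|^2+\frac\gamma2|V|^4$. The integrals become
\begin{equation}\label{J}
J_1=\tfrac{r^3}4L-\omega\cdot(q+u),\qquad J_2=c^2+\tfrac{r^2}4H-\tfrac4{1-r^2}(Y-Z).
\end{equation}

\section{Hypersurfaces with positive topological entropy}

In this section $0<r<\frac12$, so $\gamma>0$. Since $r<1-2r^2$, we can fix $c$ with
$$-1<c<-\frac r{1-2r^2}.$$
Then $\kappa^2>0$ and $r+c<0$, and we take $\kappa>0$. We will find a horseshoe near the homoclinic orbits of a saddle. The mechanism is of the kind studied by Turaev and Shilnikov \cite{TS}, and we verify it by stretching paths as in \cite{KY}.

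We start with $\omega=0$. A state with $H=L=0$ and $(V,A)\neq0$ has $V\neq0$ and $A$ parallel to $V$. So it lies on a solution which runs along a great circle with speed
$$\nu(t)=\frac{\kappa\sqrt{2/\gamma}}{\cosh\kappa t}.$$
We call these solutions the {\it homoclinic orbits}. Each of them covers the total distance
$$\Theta=\int_{-\infty}^{\infty}\nu\,dt=\pi\sqrt{2/\gamma}=2\pi\sqrt{\frac{1-r^2}{1-4r^2}}>2\pi.$$
The equality $\Theta=j\pi$ holds iff $r^2=\frac{j^2-4}{4j^2-4}$. We exclude these values, so that $\sin\Theta\neq0$.

Next we choose an invariant set for small $\omega$. Let $\omega=\varepsilon k$ with $|k|=1$ and $\varepsilon>0$, and put $h=e\cdot k$. Fix $h_0\in(-1,1)$ and $b>0$, to be specified later. Let $\mathcal{L}_\varepsilon$ be the invariant set defined by
$$|J_1+\varepsilon(r+c)h_0|\leq\varepsilon^{5/4},\qquad |J_2-c^2-\tfrac{r^2}4b\varepsilon|\leq\varepsilon^{5/4}.$$
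The terms $|A|^2$ and $|V|^4$ dominate $J_2$ at infinity. So $\mathcal{L}_\varepsilon$ is compact, with bounds independent of small $\varepsilon$. Below, constants may depend on $r$, $c$, $h_0$ and $b$, but not on $\varepsilon$.

Introduce the variables
$$N=\kappa V+A,\qquad S=\kappa V-A,\qquad \rho=|N|+|S|.$$
Then (\ref{third}) reads
\begin{equation}\label{NS}
\nabla N=\kappa N+G,\qquad \nabla S=-\kappa S-G,\qquad |G|\leq C(\rho^3+\varepsilon)\ \mbox{ on }\mathcal{L}_\varepsilon.
\end{equation}
We regard $T_eS^2$ as a complex line, in which multiplication by $\sqrt{-1}$ is the cross product with $e$. Then
$$\bar SN=S\cdot N+\sqrt{-1}\det(e,S,N)=-H+\tfrac\gamma2|V|^4+2\sqrt{-1}\,\kappa L.$$
On $\mathcal{L}_\varepsilon$ we have $Y=O(\varepsilon\rho)$, $Z=O(\varepsilon^2)$ and $\omega\cdot(q+u)=\varepsilon(r+c)h+O(\varepsilon\rho)$. So (\ref{J}) gives
\begin{equation}\label{turn}
\bar SN=-b\varepsilon\big(1+\sqrt{-1}\,\lambda(h-h_0)\big)+O(\varepsilon\rho+\varepsilon^{5/4}+\rho^4),
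\end{equation}
where
$$\lambda=-\frac{8\kappa(r+c)}{r^3b}>0.$$

If $\rho\leq\sqrt\varepsilon$ and $\varepsilon$ is small, (\ref{turn}) implies $\rho^2/4\geq|N||S|\geq b\varepsilon/2$. Hence $\rho\geq C^{-1}\sqrt\varepsilon$ on all of $\mathcal{L}_\varepsilon$. So we can fix a small $\rho_0<2\kappa\nu(0)$ such that, for all small $\varepsilon$,
\begin{equation}\label{small}
|G|\leq\tfrac\kappa4\rho\qquad\mbox{on }\mathcal{L}_\varepsilon\cap\{\rho\leq\rho_0\}.
\end{equation}
Define the compact set
$$\Sigma_\varepsilon=\{z\in\mathcal{L}_\varepsilon\ :\ |N|=|S|,\ \rho\leq\rho_0\}.$$
On $\Sigma_\varepsilon$, (\ref{turn}) gives $\rho^2/4\leq C(\varepsilon+\rho^4)$. If $\rho_0$ is small enough, it follows that $\rho\leq C\sqrt\varepsilon$ there. Using (\ref{turn}) once more, we find that on $\Sigma_\varepsilon$
\begin{equation}\label{angle}
\mbox{the oriented angle from }-S\mbox{ to }N\mbox{ is }\arctan\big(\lambda(h-h_0)\big)+O(\varepsilon^{1/4}).
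\end{equation}

Now we describe the motion between two visits to $\Sigma_\varepsilon$. For a unit tangent vector $(e,n)$ of $S^2$, put
$$g(e,n)=(e\cos\Theta+n\sin\Theta,\ -e\sin\Theta+n\cos\Theta).$$

\begin{lemma}\label{return}
For small $\varepsilon$, the first return map $\Pi:\Sigma_\varepsilon\rightarrow\Sigma_\varepsilon$ is defined everywhere. It is continuous, and so is the return time. The distance between $(e,S/|S|)$ at $\Pi(z)$ and $g(e,N/|N|)$ at $z$ tends to $0$ as $\varepsilon\rightarrow0$, uniformly in $z\in\Sigma_\varepsilon$.
\end{lemma}

\begin{proof}
In the region $\rho\leq\rho_0$ of $\mathcal{L}_\varepsilon$, (\ref{NS}) and (\ref{small}) give
$$\tfrac d{dt}\big(|N|^2-|S|^2\big)\geq\kappa\rho^2-2|G|\rho\geq\tfrac\kappa2\rho^2>0.$$
So orbits cross the hypersurface $|N|=|S|$ transversally at the points of $\Sigma_\varepsilon$. In the same region, $\frac d{dt}|N|\geq\frac\kappa2|N|$ when $|N|\geq|S|$, and $\frac d{dt}|S|\leq-\frac\kappa2|S|$ when $|S|\geq|N|$.

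Fix a small $s<\rho_0/4$, and let $\varepsilon$ be small compared with $s$. The constants below do not depend on $s$. An orbit starting in $\Sigma_\varepsilon$ keeps $|N|>|S|$ while $|N|$ grows from a value of order $\sqrt\varepsilon$ to $s$. During this time the curve $e$ has length $\int|V|\,dt\leq Cs$. Relative to parallel transport, the direction of $N$ turns by at most
$$\int\frac{|G|}{|N|}\,dt\leq C\int\Big(|N|^2+\frac\varepsilon{|N|}\Big)dt\leq C(s^2+\sqrt\varepsilon).$$
So $(e,N/|N|)$ moves by at most $C(s+\sqrt\varepsilon)$.

As $\varepsilon\rightarrow0$, every limit of the points reached in this way satisfies $H=L=0$ and $|N|=s\geq|S|$. It therefore lies on a homoclinic orbit. If $n(t)$ is the unit tangent of the great circle, then on this orbit
$$N=\kappa\nu\,(1-\tanh\kappa t)\,n,\qquad S=\kappa\nu\,(1+\tanh\kappa t)\,n.$$
The limit point corresponds to a time $-t_1<0$ with $s\leq2\kappa\nu(t_1)\leq2s$. At the time $t_1$ we have $|S|=s>|N|$. Between these two times the orbit covers the distance $\Theta-O(s)$. It has $|N|=|S|$ only at $t=0$, where $\rho=2\kappa\nu(0)>\rho_0$. By compactness and continuous dependence on $\varepsilon$, our orbit follows such a segment arbitrarily closely when $\varepsilon$ is small. So it does not meet $\Sigma_\varepsilon$ on the way, and it arrives at a point with $|N|<|S|\leq2s$.

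After that, $|S|$ decreases exponentially as long as $|S|\geq|N|$. Since $\rho\geq C^{-1}\sqrt\varepsilon$, the orbit reaches $\Sigma_\varepsilon$ in finite time. The estimates of the first step, applied to $S$, show that meanwhile $(e,S/|S|)$ moves by at most $C(s+\sqrt\varepsilon)$.

The total error is at most $Cs+o(1)$, and $s$ is arbitrarily small. The continuity statements follow from transversality.
\end{proof}

It remains to choose $h_0$ and $b$. For a unit tangent vector $(e,n)$ with $e\neq\pm k$, let $\psi(e,n)$ be the oriented angle from the projection of $k$ on $T_eS^2$ to $n$. Write $(e',n')=g(e,n)$ and $h'=e'\cdot k$. Then
\begin{equation}\label{height}
h'=h\cos\Theta+\sqrt{1-h^2}\,\cos\psi\,\sin\Theta.
\end{equation}
Put $a=\pi/8$. As $\sin\Theta\neq0$, we can define $h_0\in(-1,1)$ by
$$h_0\tan\tfrac\Theta2=\sqrt{1-h_0^2}\,\cos a.$$
At $(h,\psi)=(h_0,\pm a)$, formula (\ref{height}) gives $h'=h_0$ and $\partial h'/\partial\psi\neq0$. At the same points $n'\cdot k=-n\cdot k$. Since $g$ preserves $\det(k,e,n)$, this implies $\psi(e',-n')=\mp a$.

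So we can fix $\eta\in(0,\pi/24)$ with the following two properties.
\begin{description}
\item{\rm (i)} If $|h-h_0|\leq\eta$ and $|\psi\mp a|\leq\eta$, then $e,e'\neq\pm k$ and $|\psi(e',-n')\pm a|<\pi/48$.
\item{\rm (ii)} For $h=h_0$, the values of $h'-h_0$ at $\psi=\pm a-\eta$ and at $\psi=\pm a+\eta$ are nonzero and have opposite signs.
\end{description}
Then we choose $b$ so small, i.e., $\lambda$ so large, that $\sqrt3/\lambda\leq\eta$, and that for all $h$ with $\lambda|h-h_0|\leq\sqrt3$ the values in (ii) keep their signs and exceed $2/\lambda$ in modulus.

On $\Sigma_\varepsilon$, let $\psi$ stand for $\psi(e,N/|N|)$. Define two disjoint compact sets
$$D_\pm=\{z\in\Sigma_\varepsilon\ :\ \lambda|h-h_0|\leq\sqrt3,\ |\psi\mp a|\leq\eta\}.$$
A {\it crossing} of $D_\pm$ is a path in $D_\pm$ which joins the two sides $\psi=\pm a-\eta$ and $\psi=\pm a+\eta$.

\begin{lemma}\label{stretch}
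For small $\varepsilon$, both $D_+$ and $D_-$ have crossings. The image under $\Pi$ of any crossing contains a crossing of $D_+$ and a crossing of $D_-$.
\end{lemma}

\begin{proof}
Fix $e$ with $h=h_0$, and take $V=0$ and $A=\sqrt{b\varepsilon}\,n$ for a unit vector $n\in T_eS^2$. By (\ref{J}),
$$J_1=-\varepsilon(r+c)h_0+O(\varepsilon^{3/2}),\qquad J_2=c^2+\tfrac{r^2}4b\varepsilon+O(\varepsilon^2).$$
So this state belongs to $\Sigma_\varepsilon$, and $N/|N|=n$. Rotating $n$ gives crossings of both sets.

Now consider the image of a crossing of $D_\pm$. By Lemma \ref{return} and the choice of $b$, the values of $\lambda(h-h_0)$ at its two ends have opposite signs and modulus greater than $\sqrt3$. So on some subpath this function stays in $[-\sqrt3,\sqrt3]$ and goes from one endpoint of the interval to the other. By (i), Lemma \ref{return} and (\ref{angle}), on this subpath
$$\big|\psi\pm a-\arctan\big(\lambda(h-h_0)\big)\big|<\pi/24.$$
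The arctangent sweeps $[-\pi/3,\pi/3]$. Since $\frac\pi3-\frac\pi8-\frac\pi{24}=\frac\pi6$, the angle $\psi$ sweeps an interval containing $[-\pi/6,\pi/6]$. As $a+\eta<\pi/6$, the subpath contains crossings of both sets.
\end{proof}

By induction and compactness, every infinite sequence of signs is the itinerary of a point whose forward $\Pi$-orbit stays in $D_+\cup D_-$. So the full shift on two symbols is a factor of the restriction of $\Pi$ to a compact set, and $\Pi$ has entropy at least $\log2$. Hence the reduced system has positive entropy on the compact set $\Lambda$ swept out by the forward orbits of $\Sigma_\varepsilon$.

On $\Sigma_\varepsilon$, the vectors $w$, $u-\frac crq$ and $\omega$ are $O(\sqrt\varepsilon)$. By Lemma \ref{realize}, every point of $\Sigma_\varepsilon$ comes from a unit tangent vector of $M'_r$ when $\varepsilon$ is small. The same then holds for every point of $\Lambda$. So the reduced flow on $\Lambda$ is a factor of the geodesic flow of $M'_r$, restricted to a compact forward invariant set. Combining this with Lemma \ref{subspace}, we arrive at the following theorem.

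\begin{theorem}\label{thm-chaos}
Let $m\geq2$, $l\geq4m-3$ and $0<r<\frac12$. If $r^2\neq\frac{j^2-4}{4j^2-4}$ for all integers $j\geq3$, then the geodesic flow of $M_r$ has positive topological entropy. In particular, this holds whenever $0<r^2<\frac5{32}$.
\end{theorem}

\begin{corollary}
If $m\geq2$ and $l>1+\frac{32}5m$, the minimal hypersurface of the family has a geodesic flow of positive topological entropy. Up to congruence, this covers all but finitely many of the inhomogeneous minimal isoparametric hypersurfaces in spheres.
\end{corollary}

\begin{proof}
The minimal hypersurface has $r^2=m/(l-1)<\frac5{32}$, and $l\geq4m-3$. Every inhomogeneous family is of OT-FKM type with $m\geq3$. Since $l\geq\delta(m)$ and $\delta(m)$ grows exponentially, only finitely many pairs $(m,l)$ satisfy $l\leq1+\frac{32}5m$.
\end{proof}

For $m\geq2$ and $l\geq4m-3$, the focal submanifold $M_+$ therefore has zero entropy while all sufficiently thin tubes around it have positive entropy.

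Our argument needs the homoclinic orbits and the inequality $\sin\Theta\neq0$. So it gives no information when $r\geq\frac12$, or at the excluded values of $r$. It also does not treat the finitely many families with $m\geq2$ and $l<4m-3$. Finally, positive entropy does not by itself exclude a complete set of $C^\infty$ integrals, as the example in \cite{BT} shows, and we make no claim about such integrals in Theorem \ref{thm-chaos}.

\end{document}
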